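\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{probB}{Problem B}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\prk}{\operatorname{prk}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\ee}{\mathrm{e}}

\title{On composition factors of isospectral finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two finite groups are \emph{isospectral} if they have the same set of element orders. We prove a Jordan--H\"older theorem for this relation: isospectral groups have the same large composition factors with the same multiplicities, provided $S_{2n}(q)$ is identified with $O_{2n+1}(q)$. Nothing is assumed about the structure of either group, and the meaning of `large' depends only on the element orders. For example, there is $\delta>0$ such that, for large $d$ and all $q$, the element orders of any subgroup of $GL_d(q)$ determine, among all finite groups, its classical composition factors over $\mathbb F_q$ of rank at least $d^{1-\delta}$. The same holds for alternating factors of degree at least $d^{1-\delta}$ in permutation groups of degree~$d$.
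\end{abstract}

\section*{Introduction}

All groups in this paper are finite. We write $\omega(G)$ for the set of orders of elements of $G$, its \emph{spectrum}, and call $G$ and $H$ \emph{isospectral} if $\omega(G)=\omega(H)$. The central result on this relation was conjectured by V.D.~Mazurov.

\begin{thmA}
Let $L$ be an alternating group of degree greater than $10$ or a simple classical group of dimension at least $62$. Every group isospectral to $L$ is almost simple with socle $L$.
\end{thmA}

The alternating case is due to Gorshkov \cite{Gor}. In the classical case the decisive step was Vasil$'$ev's exclusion of composition factors in a different characteristic \cite{Vas}, and the proof was finished in \cite{GV}. Grechkoseeva, Staroletov and Vasil$'$ev \cite{GSV} have now completed the solution of the recognition problem for all simple groups; see \cite{Surv} for the history.

What remains of Theorem~A if neither group is simple? Its proof starts from the fact that a large coclique in the prime graph forces a single nonabelian composition factor, and this is lost already for the square of a simple group. Certain special direct products are known to be recognizable, such as $J_4\times J_4$ \cite{GM}, powers of $L_{2^l}(2)$ for large $l$ \cite{YGSV}, and some products of groups with abelian Sylow $2$-subgroups \cite{GV2}. In the other direction, Piwek \cite{Piw} showed that even the number of elements of each order does not detect solvability. This leads to the following question (cf.\ the discussion in \cite[Section~3]{Vas2}).

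\begin{probB}
Which composition factors of an arbitrary group are determined by its spectrum?
\end{probB}

We show that all factors which are large relative to the element orders are determined. We use the Atlas names of simple groups. As in \cite{Vas}, $\prk S$ is the dimension of a linear or unitary group $S$ and the Lie rank of a symplectic or orthogonal one. Two simple groups are \emph{similar} if they are isomorphic or form a pair $S_{2n}(q)$, $O_{2n+1}(q)$. Let $\mult(G,S)$ be the number of factors similar to $S$ in a composition series of $G$. Denote by $\pi(a)$ the set of prime divisors of $a$, by $a_\pi$ the $\pi$-part of $a$, and by $\exp(G)$ the exponent of $G$. Put $\pi(G)=\pi(|G|)$ and
$$M(G)=\max\{\exp(G)_{\pi(a)}\mid a\in\omega(G)\}.$$
Thus $M(G)$ is the largest element order after each of its prime divisors has been raised to the power with which it occurs in the exponent.

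\begin{theorem}\label{t:all}
There are absolute constants $\delta>0$ and $M_0$ with the following property. If $G$ and $H$ are isospectral groups and $M=M(G)\geqslant M_0$, then $\mult(G,S)=\mult(H,S)$ for every simple group $S$ with $\log|S|\geqslant(\log M)^{2-\delta}$.
\end{theorem}

For matrix groups we obtain a statement that is uniform in the field.

\begin{theorem}\label{t:lin}
There are absolute constants $\delta>0$ and $d_0$ such that the following hold for $d\geqslant d_0$ and all isospectral groups $G$ and $H$.

\emph{(i)} If $H$ is a section of $GL_d(q)$, then $\mult(G,S)=\mult(H,S)$ for every simple classical group $S$ with $\prk S\geqslant d^{1-\delta}$ over a field of order at least~$q$.

\emph{(ii)} If $H$ is a section of $\Sym_d$, then $\mult(G,A_n)=\mult(H,A_n)$ for all $n\geqslant d^{1-\delta}$.
\end{theorem}

This applies equally to direct and wreath products, parabolic subgroups, centralizers and affine groups. For simple $H$ it recovers the identification of the composition factor in \cite{Vas,Gor}, though with an unspecified bound on the dimension or degree. It also extends to many direct products the characterization of simple groups by order and spectrum \cite{VGM}.

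\begin{cor}
There are absolute constants $\delta>0$ and $d_0$ with the following property. Let $H$ be a direct product of simple classical groups over one field, or of alternating groups. Suppose that the values of $\prk$, respectively the degrees, have sum $d\geqslant d_0$ and are all at least $d^{1-\delta}$. If $\omega(G)=\omega(H)$ and $|G|=|H|$, then $G$ is obtained from $H$ by replacing direct factors with similar ones.
\end{cor}

\begin{rem}
The exponent $2-\delta$ in Theorem~\ref{t:all} cannot be lowered to $1$. If $C$ is cyclic of order $\exp(S)$, then $S\times C$ is isospectral to $C$, and $M(C)\leqslant|S|$. Nor can similarity be replaced by isomorphism. If $q$ is a power of an odd prime $p$, then $S_{2n}(q)$ and $O_{2n+1}(q)$ have the same element orders coprime to $2p$, so they become isospectral after multiplication by a cyclic $\{2,p\}$-group. Our $\delta$ is very small. We do not know its best value, nor whether $M(G)$ can be replaced by the largest element order itself.
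\end{rem}

Both theorems come from one statement. The \emph{weight} of a set $\pi$ of primes is $w(\pi)=\log\exp(G)_\pi$. A pair of real numbers $(\mu,N)$ with $2\leqslant N\leqslant\mu$ is a \emph{bound} for $G$ if $\pi(G)$ can be partitioned into \emph{classes} so that
\begin{itemize}
\item for each $a\in\omega(G)$, the classes meeting $\pi(a)$ have total weight at most~$\mu$;
\item either there are at most $N$ classes, or $N=\mu$.
\end{itemize}
These notions depend only on $\omega(G)$.

\begin{theorem}\label{t:main}
There are absolute constants $\delta>0$ and $N_0$ with the following property. Let $G$ and $H$ be isospectral groups with a bound $(\mu,N)$, where $N\geqslant N_0$. Then $\mult(G,S)=\mult(H,S)$ in each of the following cases:

\emph{(i)} $S$ is a simple classical group over a field of order $q$, and $n=\prk S$ satisfies $n\geqslant N^{1-\delta}$ and $n\log q\geqslant\mu N^{-\delta}$;

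\emph{(ii)} $N=\mu$ and $S=A_n$ with $n\geqslant N^{2-\delta}$.
\end{theorem}

The proof uses the classification of finite simple groups and has three steps. First, outside a set of primes of small weight, any group has the spectrum of the direct product of its composition factors. This rests on Keller's theorem on solvable groups \cite{Kel} and a Frattini argument of the kind used by Moret\'o \cite{Mor}. Second, a determinant estimate separates the factors of different characteristics. Third, within one characteristic we recover the factors from the ways in which primitive prime divisors can be packed into their tori. The use of primitive divisors and their sizes follows \cite{Vas}, and our classes are related to the atomic divisors of \cite{BV}.

\section{Preliminaries: arithmetic}

Logarithms are natural. Implied constants, and the meaning of `large', depend only on exponents that are declared fixed.

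For integers $a\geqslant2$ and $i\geqslant3$, let $R_i(a)$ be the set of primes modulo which $a$ has order $i$, and let $k_i(a)$ be the $R_i(a)$-part of $a^i-1$. These primes are odd and congruent to $1$ modulo $i$, and $a$ has order $i$ modulo every divisor of $k_i(a)$ other than $1$. Hence, for $\varepsilon=\pm1$,
\begin{equation}\label{e:twin}
\text{if a prime from $R_i(a)$ divides $a^j-\varepsilon$, then so does $k_i(a)$.}
\end{equation}

\begin{lemma}[{\cite[Lemma 1.5]{Vas}}]\label{l:ki}
If $i\geqslant7$, then $k_i(a)>a^{\varphi(i)/2}$.
\end{lemma}

The next estimate is in the spirit of the theorem of Bugeaud, Corvaja and Zannier \cite{BCZ}. We need uniformity in the bases but can allow exceptional exponents, so an interpolation determinant, as in \cite{BP}, suffices.

\begin{lemma}\label{l:gcd}
Let $a$ and $u$ be powers of distinct primes, $0<\theta\leqslant1$, $n\geqslant(9/\theta)^{30}$ and $X\geqslant n\log a$. Suppose that for each $\ell$ in a set $L\subseteq\{1,\dots,n\}$ there are a positive integer $j_\ell\leqslant X/\log u$ and a common divisor $g_\ell\geqslant\ee^{\theta X}$ of $a^\ell-1$ and $u^{j_\ell}-1$. If the $g_\ell$ are pairwise coprime, then $|L|<\theta n$.
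\end{lemma}

\begin{proof}
Assume $|L|\geqslant\theta n$ and put $h=\lceil8/\theta\rceil$, so $n\geqslant h^{30}$. For $\ell\in L$ we have $\ell\log a>\theta X$, whence $\ell>\theta n$ and $n\log a>\theta X$. By coprimality, each value of $j_\ell$ occurs at most $1/\theta\leqslant h$ times.

Consider the points $(\ell/n,\,j_\ell\log u/X)$ of the unit square. Some square of side $h^{-4}$ contains at least $8n/h^9$ of them. Cut it into $h^6$ vertical strips of width $h^{-10}$. Each strip has at most $2n/h^{10}$ points, so at least $2h$ strips have at least $n/h^{15}$ points each. Choose $h$ pairwise nonadjacent such strips and cut each into $h^{10}$ cells of height $h^{-14}$. In each chosen strip some cell has at least $h^2$ points, and so has $h$ points with distinct $j_\ell$. This gives sets $C_1,\dots,C_h\subseteq L$ of size $h$, numbered from left to right. Put $C_0=\{0\}$ and $j_0=0$. Members of different sets $C_i$ differ by at least $n/h^{10}$.

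Let $\ell^*$ and $j^*$ be the largest of the chosen $\ell$ and $j_\ell$, and put $x_\ell=a^{\ell^*-\ell}$ and $y_\ell=u^{j^*-j_\ell}$. Let $\Delta$ be the determinant of order $h^2+1$ whose row indexed by $\ell\in\bigcup C_i$ consists of $1$ and the numbers $x_\ell^iy_\ell^k$ with $1\leqslant i\leqslant h$, $0\leqslant k<h$. Rows $0$ and $\ell$ are congruent modulo $g_\ell$. So $\Delta$ is divisible by the product of the chosen $g_\ell$, which is at least $\ee^{8hX}$. On the other hand, $x_0,y_0\leqslant\ee^X$, and $x_\ell,y_\ell\leqslant\ee^{X/h^4}$ for $\ell\ne0$. Thus $|\Delta|\leqslant(h^2+1)!\,\ee^{2hX+2X/h}<\ee^{8hX}$, and $\Delta=0$.

Now apply the Laplace expansion, grouping the columns by the exponent $i$. Its terms correspond to the partitions of the rows into sets $J_0,\dots,J_h$ with $|J_i|=|C_i|$. Up to sign, a term is $a^\sigma$ times a product of Vandermonde determinants in the $y_\ell$, where $\sigma=\sum_ii\sum_{\ell\in J_i}(\ell^*-\ell)$. Unless $J_i=C_i$ for all $i$, exchanging two suitable rows decreases $\sigma$ by at least $n/h^{10}$, and $a^{n/h^{10}}>\ee^{8X/h^{11}}$. In the term with $J_i=C_i$, the Vandermonde product is, up to sign and a power of $u$, a product of fewer than $h^3$ positive integers less than $\ee^{X/h^{14}}$. Therefore this term is divisible by a smaller power of the prime dividing $a$ than every other term. Hence $\Delta\neq0$, a contradiction.
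\end{proof}

\begin{lemma}\label{l:primes}
Fix $5/8<\vartheta<1$, let $n$ be large, and put $\gamma=n^\vartheta$.

\emph{(i)} Every interval of length $\gamma$ in $[n/20,n]$ contains $\gg\gamma/\log n$ primes.

\emph{(ii)} Let $s\in\{3,4\}$, and let the sum of $g_1,\dots,g_s\in[n/20,n]$ be an integer $z\equiv s\pmod2$. Then there are $\gg\gamma^{s-1}/\log^sn$ tuples of primes $(\ell_1,\dots,\ell_s)$ with sum $z$ and $|\ell_h-g_h|\leqslant10\gamma$ for all~$h$.
\end{lemma}

\begin{proof}
Part (i) is Ingham's theorem \cite{Ing}. By \cite[Theorem~1.7]{MSTT}, the Hardy--Littlewood asymptotic formula holds on the box $[n,n+\gamma]^{s-1}$ for affine forms with bounded, pairwise independent linear parts and constant terms $O(n)$. Apply it to the forms $x_h-n+\lfloor g_h\rfloor$, $h<s$, and $z$ minus their sum. The local factor is $2$ at the prime $2$ and at least $1-(r-1)^{-2}$ at an odd prime $r$, so the singular series is bounded away from zero. Proper prime powers contribute negligibly.
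\end{proof}

\section{Preliminaries: tori and solvable subgroups}

Throughout, a classical group $T$ is simple and is defined over a field of order $u$ and characteristic $v$; in the unitary case this means $T=U_t(u)$. We write $t=\prk T$ and $\hgt T=t\log u$.

A pair $(j,\varepsilon)$ with $j\geqslant1$ and $\varepsilon=\pm1$ is \emph{allowed} if $\varepsilon=1$ for linear $T$ and $\varepsilon=(-1)^j$ for unitary $T$. For the other types all pairs are allowed. A list of allowed pairs is \emph{admissible} if $\sum j\leqslant t$ and, in the case where $T=O_{2t}^{\pm}(u)$ and $\sum j=t$, also $\prod\varepsilon=\pm1$ respectively.

\begin{lemma}\label{l:tori}
Let $T$ be classical with $t$ large. The $v'$-part of every element order of $T$ divides the least common multiple of the numbers $u^j-\varepsilon$ over some admissible list. Conversely, the $\pi(u^2-1)'$-part of every such multiple lies in $\omega(T)$.
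\end{lemma}

\begin{proof}
The maximal tori of the corresponding general linear, general unitary, symplectic or special orthogonal group are the direct products of cyclic groups of orders $u^j-\varepsilon$ over the admissible lists with $\sum j=t$; see \cite{BG}. Every admissible list extends to such a list, and passing to $T$ affects only primes dividing $u^2-1$.
\end{proof}

Call a solvable subgroup $R$ of a simple group $T$ \emph{stable} if every automorphism of $T$ maps $R$ to a conjugate of $R$ in $T$. By Wielandt's theorem, nilpotent Hall subgroups are stable.

\begin{lemma}\label{l:hall}
\emph{(i)} If a nonabelian simple group $T$ is not alternating, then $\pi(T)$ is covered by the sets $\pi(R)$ for $O(t)$ nilpotent Hall subgroups $R$. Here $t=1$ if $T$ is not classical.

\emph{(ii)} If $T$ is classical and $t$ is large, then $T$ has at least $t/(3\log t)$ cyclic Hall subgroups $R$ of pairwise coprime orders with $\log|R|\geqslant\hgt T/5$.
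\end{lemma}

\begin{proof}
(i) Use Sylow subgroups for the sporadic groups and the Tits group. For the other groups, use them for the characteristic and for the prime divisors of the order of the Weyl group of the ambient algebraic group. For any other prime $r$, a Sylow $r$-subgroup lies in a maximal torus \cite[II.5.19]{SS}, and the primes assigned to one class of tori give an abelian Hall subgroup. In bounded rank there are boundedly many classes. For classical groups the class can be chosen to depend only on the order of $u$ modulo $r$ \cite[Theorem~25.14]{MT}, which is at most $2t$.

(ii) For each prime $j\in(t/2,t)$ there is a cyclic Hall subgroup of order $k_j(u)$, or $k_{2j}(u)$ in the unitary case \cite[Lemma~2.12]{Vas}. Apply Lemma~\ref{l:ki}.
\end{proof}

\begin{lemma}[Keller \cite{Kel}]\label{l:keller}
There is an absolute constant $c>0$ such that every solvable group $X$ has an element whose order has at least $c|\pi(X)|$ distinct prime divisors.
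\end{lemma}

From now on a chief series is fixed in each group, and chief factors are those of this series. The simple direct factors of a nonabelian chief factor are its \emph{components}.

\begin{lemma}\label{l:frattini}
For every nonabelian chief factor $T^k$ of $G$ choose a stable subgroup $R\leqslant T$, possibly trivial. Then $G$ has a solvable subgroup whose order is divisible by each $|R|$ and by the order of each abelian chief factor.
\end{lemma}

\begin{proof}
Let $F$ be the first nontrivial term of the series. By induction there is a suitable subgroup $X/F$ of $G/F$. If $F$ is abelian, take $X$. If $F=T^k$, then $X=FN_X(R^k)$ by stability. Choose $Y\leqslant N_X(R^k)$ minimal with $X=FY$. Then $Y\cap F\leqslant\Phi(Y)$, so $Y$ is solvable, and $R^kY$ is the required subgroup.
\end{proof}

\begin{lemma}\label{l:split}
Let $Z$ be a set of primes containing all primes up to $k$. Suppose that every chief factor of $G$ that is not a $Z$-group is nonabelian with at most $k$ components. Then the direct product $A$ of these chief factors is a section of $G$, and the $Z'$-part of every number in $\omega(G)$ lies in $\omega(A)$.
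\end{lemma}

\begin{proof}
Let $G_1$ consist of the elements that induce inner automorphisms on all these factors, and $G_0$ of those that centralize them. The subgroup $G_0$ avoids each of these factors, so it is a $Z$-group. The group $G/G_1$ embeds in a product of groups $\Out(T)\wr\Sym_i$ with $i\leqslant k$. Since $\Out(T)$ is solvable, each composition factor of $G/G_1$ is abelian or a section of some $\Sym_i$. Hence $G/G_1$ is a $Z$-group too. Finally, $G_1/G_0$ embeds in $A$ and, by the Jordan--H\"older theorem, has all the composition factors of $A$. So $G_1/G_0\simeq A$, and both assertions follow.
\end{proof}

\section{Preliminaries: packing primes into bins}

Fix $0<\kappa\leqslant1/50$. Let $n$ be a large integer, put $K=n^\kappa$, and choose $s\in\{3,4\}$ with $s\equiv n\pmod2$. Let $\mathcal L$ consist of all but at most $n/K^{40}$ of the primes in $[n/20,n]$, and let $D$ be a set of one or two \emph{labels}. The \emph{fibre} of $I\subseteq D\times\mathcal L$ at $\ell$ is $I(\ell)=\{x\mid(x,\ell)\in I\}$. The \emph{primes of $I$} are those with nonempty fibre.

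A \emph{bin} $T$ consists of a positive \emph{capacity} $t$, a positive integer \emph{cost} $e(\lambda)$ for each nonempty $\lambda\subseteq D$, and a family of subsets of $D\times\mathcal L$, said to be \emph{carried} by $T$. Put $e(\varnothing)=0$, and define the cost of $I$ as $\sum_\ell\ell\,e(I(\ell))$. We require the following.
\begin{itemize}
\item[(B1)] Subsets of carried sets are carried.
\item[(B2)] Sets of cost less than $t$ are carried, and sets of cost greater than $t$ are not. For sets of cost $t$, being carried depends only on the multiset of nonempty fibres.
\item[(B3)] A carried set stays carried if a fibre is enlarged without changing its cost.
\end{itemize}
A list of bins carries $I$ if $I$ is a union of sets carried by its members, one set for each member.

A \emph{pattern of cost $m$} for $T$ is an $s$-tuple of subsets of $D$, each of cost $m$ and of the largest size possible for this cost. The bin \emph{accepts} the pattern \emph{at $z$} if it carries the sets that have these fibres at $s$ distinct primes with sum $z$, and have no other primes. By (B2), this does not depend on the choice of the primes.

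\begin{prop}\label{p:pack}
Let $\mathcal A$ and $\mathcal B$ be lists of at most $K$ bins each, with capacities at most $Kn$, that carry the same sets. Then to each of these bins $T$ one can assign a set of patterns $\Pi(T)$, equal bins receiving equal sets, so that:

\emph{(i)} every nonempty set occurs as $\Pi(T)$ equally often in $\mathcal A$ and in $\mathcal B$;

\emph{(ii)} if $\lambda$ is an entry of a pattern from $\Pi(T)$, then $t\geqslant n\,e(\lambda)$;

\emph{(iii)} if $t=n$ and $T$ accepts some pattern of cost $1$ at $n$, then $\Pi(T)$ is the set of all patterns of cost $1$ that it accepts at $n$.
\end{prop}

\begin{proof}
\emph{Step 1: windows.} Choose $f_1,\dots,f_{s-1}$ within $n/1000$ of the first $s-1$ of the numbers $0.6n$, $0.24n$, $0.096n$, and define $f_s$ by $\sum f_h=n$. Then
\begin{equation}\label{e:f}
f_2+\dots+f_s>\frac{f_1}2+\frac n{100},\qquad f_{h+1}+\dots+f_s<f_h-\frac n{100}\quad(h<s).
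\end{equation}
We can make the choice so that, for each capacity $t$ and each nonconstant integer vector $(m_h)\in[0,20K]^s$,
\begin{equation}\label{e:g1}
\Bigl|\sum m_hf_h-t\Bigr|>100n/K^7.
\end{equation}
Indeed, there are $O(K^5)$ conditions, and each excludes a proportion $O(K^{-7})$ of the choices. Put $\gamma=n/K^{11}$. In the same way, choose $\rho\in[n/K^8,2n/K^8]$ so that no $f_h+\rho$ is an integer and
\begin{equation}\label{e:g2}
|t/m-n\pm s\rho|>100\gamma
\end{equation}
for both signs, each capacity $t$, and each integer $m\in[1,20K]$.

The \emph{windows} $W_h=\mathcal L\cap[f_h-\rho,f_h+\rho+\gamma]$ are disjoint. Call $\ell\in W_h$ \emph{high} if $\ell>f_h+\rho$, and \emph{low} otherwise. By Lemma~\ref{l:primes}(i), each window has more than $20K^2$ high primes.

Let $z\equiv s\pmod2$ and $|z-n|<s\rho-90\gamma$. Lemma~\ref{l:primes}(ii) with $g_h=f_h+(z-n)/s$ gives at least $n^{s-1}/K^{34}$ tuples of primes $\ell_h\in(f_h-\rho,f_h+\rho)$ with sum $z$. At most $n^{s-2}$ of them have a prescribed sum over a given nonempty proper set of coordinates. After removing the tuples with an entry outside $\mathcal L$, we obtain:
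\begin{itemize}
\item[($*$)] there is a tuple of low primes in $W_1\times\dots\times W_s$ with sum $z$ that avoids any $K^6$ prescribed values of such partial sums.
\end{itemize}

\emph{Step 2: optimal sets.} We consider only sets $I$ whose primes lie in the windows. Let $I_h=I\cap(D\times W_h)$. The \emph{defect} of $I$ is $\sum_h\sum_{(x,\ell)\in I_h}\max(f_h+\rho-\ell,0)$, and its \emph{value} is the vector
$$(|I_1|,\dots,|I_s|,-\text{defect}).$$
Values are additive on disjoint unions, and we order them lexicographically. A set is \emph{optimal} for $T$ if it has the greatest value among the sets carried by $T$.

Let $I$ be optimal, and put $m_h=\sum_{\ell\in W_h}e(I(\ell))$. Then $\sum m_h\leqslant20K$, and the cost of any set with these $m_h$ differs from $\sum m_hf_h$ by at most $80n/K^7$.

Suppose first that $(m_h)$ is zero, or is nonconstant, or equals $(m,\dots,m)$ with $t/m>n+s\rho$. By \eqref{e:g1} and \eqref{e:g2}, the cost is less than $t$ after the primes of $I$ are replaced by arbitrary distinct high primes of the same windows. So all sets obtained in this way are optimal, and every optimal set has only high primes. In this case call $T$ \emph{loose}.

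Otherwise $(m_h)=(m,\dots,m)$ with $m\geqslant1$, and \eqref{e:g2} gives
\begin{equation}\label{e:tight}
|t/m-n|<s\rho-100\gamma.
\end{equation}
Call such a bin \emph{tight}. If some nonempty $\lambda$ had $e(\lambda)\leqslant m/2$, we could delete $I_2,\dots,I_s$ and add a new prime of $W_1$ with fibre $\lambda$. By \eqref{e:f}, this would lower the cost and raise the value. Hence $I$ has exactly one prime $\ell_h$ in each window. By (B3), its fibres form a pattern of cost $m$. Since $\sum\ell_h\leqslant t/m<n+s\rho$, the defect is positive. Thus $T$ is not loose, and all its optimal sets have this form. They have the same $m$ by \eqref{e:tight}.

Let $z(T)$ be the largest integer $z\equiv s\pmod2$ in $[t/m-2,t/m]$ at which $T$ accepts a pattern of cost $m$; it exists by (B2). Let $\Pi_0(T)$ be the set of patterns of cost $m$ accepted at $z(T)$. We have $\sum\ell_h\leqslant z(T)$. If $k$ is the common size of the fibres, the defect is therefore at least $k(n+s\rho-z(T))$, with equality exactly when all $\ell_h$ are low and have sum $z(T)$. By ($*$), equality can be attained. So the optimal sets of $T$ are exactly those given by a tuple of low primes in $W_1\times\dots\times W_s$ with sum $z(T)$ and a pattern from $\Pi_0(T)$.

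Put $\Pi(T)=\Pi_0(T)$ if $T$ is tight with $z(T)=n$, and $\Pi(T)=\varnothing$ otherwise. Then (ii) is clear. In the situation of (iii), \eqref{e:f} shows that a carried set has at most one prime in $W_1$, with fibre of cost $1$. If it has one, the same holds for $W_2$, and so on. By ($*$) and the hypothesis, optimal sets have $(m_h)=(1,\dots,1)$. So $T$ is tight with $z(T)=n$, and (iii) follows.

\emph{Step 3: comparison.} For each tight $T\in\mathcal A$ choose any pattern from $\Pi_0(T)$. Using ($*$), choose successively pairwise disjoint tuples of low primes for these bins, with sums $z(T)$. We require that no tuple in $W_1\times\dots\times W_s$ that mixes entries of different chosen tuples has sum $z(T')$ for a tight $T'\in\mathcal B$. This forbids only $O(K^4)$ partial sums at each step. For the loose bins choose optimal sets on disjoint sets of high primes. The union $I$ of all the chosen sets has value $V_{\mathcal A}$, the sum of the optimal values of the bins of $\mathcal A$.

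The list $\mathcal B$ carries $I$, so by (B1) we can partition $I$ among its bins. Hence $V_{\mathcal A}\leqslant V_{\mathcal B}$. By symmetry equality holds, and every part of the partition is optimal. Thus loose bins of $\mathcal B$ receive no low primes, and the primes received by a tight bin form one of the chosen tuples. Every tuple is used, so $\mathcal B$ has at least as many tight bins as $\mathcal A$. By symmetry the numbers agree. Therefore each tuple goes, with its entire pattern, to a single bin. We obtain a bijection $T\mapsto T'$ of tight bins such that $z(T')=z(T)$ and the pattern chosen for $T$ lies in $\Pi_0(T')$.

Given a set $Q$ of patterns, choose patterns from $Q$ whenever possible. Then $\mathcal B$ has at least as many bins with $\Pi(T)\cap Q\ne\varnothing$ as $\mathcal A$, and by symmetry equally many. Since $Q$ is arbitrary, inclusion--exclusion gives~(i).
\end{proof}

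\section{Proof: reduction to direct products}

In this and the next three sections, $G$ and $H$ are isospectral groups with a bound $(\mu,N)$, and $N$ is large. The results of this section apply to both groups. Note that every class has weight at most $\mu$, and that element orders of sections of $G$ are at most $\ee^\mu$.

\begin{lemma}\label{l:sol}
If $X\leqslant G$ is solvable, then $|\pi(X)|=O(\mu)$, and the classes meeting $\pi(X)$ have total weight $O(\mu\log N)$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{l:keller}. So $\pi(X)$ meets $O(N)$ classes. Let $w_1\geqslant w_2\geqslant\cdots$ be their weights. Take one prime of $\pi(X)$ from each of the first $i$ classes, and apply Lemma~\ref{l:keller} to the corresponding Hall subgroup of $X$. This gives $ciw_i\leqslant\mu$, and it remains to sum over~$i$.
\end{proof}

\begin{lemma}\label{l:size}
Let $T$ be a classical composition factor of $G$ with $t$ large. Then $\hgt T\leqslant5\mu$ and $w(\pi(T))\geqslant t\hgt T/(15\log t)$. If $\hgt T\geqslant\mu N^{-1/2}$, then $t\hgt T=O(\mu N\log N)$. An alternating composition factor $A_t$ with $t$ large satisfies $w(\pi(A_t))\geqslant t/2$ and $t=O(\mu N)$.
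\end{lemma}

\begin{proof}
The bound on $\hgt T$ and the lower bounds on weights follow from Lemma~\ref{l:hall}(ii) and the prime number theorem. If there are at most $N$ classes, the other bounds follow from $w(\pi(G))\leqslant\mu N$. If $N=\mu$, use $t\leqslant5\mu/\log2$ in the classical case. In the alternating case, Landau's theorem gives an element of order at least $\ee^{\sqrt t}$.
\end{proof}

\begin{prop}\label{p:str}
Fix $0<\eta\leqslant1/10$, and put $t_0=N^{1-2\eta}$ and $t_1=\mu N^{1-\eta}$. There is a set $Z$ of primes with $w(Z)\leqslant t_1$ such that the direct product $A$ of the composition factors of $G$ that are not $Z$-groups, taken with multiplicities, has the following properties:

\emph{(i)} each factor of $A$ is alternating, or classical with $t>t_0$;

\emph{(ii)} apart from alternating groups of degree at most $t_1$, there are at most $N^{5\eta}$ factors;

\emph{(iii)} $\omega(A)\subseteq\omega(G)$, and the $Z'$-part of every number in $\omega(G)$ lies in~$\omega(A)$.
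\end{prop}

\begin{proof}
Put into $Z$ all primes up to $t_0$, and the prime divisors of all composition factors other than those named in (i). By Lemmas~\ref{l:hall}(i) and~\ref{l:frattini}, the latter primes are covered by $O(t_0)$ solvable subgroups. By Lemma~\ref{l:sol}, the weight so far is $O(\mu t_0\log N)$. We enlarge $Z$, keeping this estimate, so that (ii) holds and every chief factor that is not a $Z$-group has at most $t_0$ components. Then Lemma~\ref{l:split} gives~(iii).

Suppose that there are at most $N$ classes. Call a class \emph{heavy} if its weight is at least $\mu N^{-2\eta}$, and add all other classes to $Z$. Take a maximal family of distinct nonabelian chief factors $F_1,\dots,F_\nu$ and distinct heavy classes such that the $i$th class meets $\pi(F_i)$. Apply Lemma~\ref{l:frattini} with Sylow subgroups, and then Lemma~\ref{l:sol}. These $\nu$ classes have total weight $O(\mu\log N)$, so $\nu=O(N^{2\eta}\log N)$. Add them to $Z$. All chief factors outside the family are now $Z$-groups.

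If $F_i$ has $k>N^{2\eta}$ components, then $\pi(F_i)$ meets fewer than $k$ heavy classes, since otherwise the order of one element would meet $k$ of them. Hence the order of one element meets all these classes, and their total weight is at most $\mu$. Add them to $Z$ as well. There remain $O(N^{4\eta}\log N)$ composition factors, at most $N^{2\eta}$ in each chief factor.

Now suppose that $N=\mu$. Go through the chief factors with classical components having $t>t_0$. For each choose a subgroup from Lemma~\ref{l:hall}(ii) that contributes new primes of weight at least $t_0/20$. This is always possible. Otherwise the primes already chosen would have weight $\gg t_0^2/\log t_0$, whereas their weight is $O(N\log N)$ by Lemmas~\ref{l:frattini} and~\ref{l:sol}. It follows that there are $O(N^{2\eta}\log N)$ such chief factors. The same selection among the components of one chief factor produces a single element, so each has $O(N^{2\eta})$ components.

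For alternating components of degree greater than $t_1$, choose each time $\lfloor t_0\rfloor$ new odd primes not exceeding $N^{1+\eta}/2$. Their sum is at most $t_1/2$. A product of disjoint cycles of these lengths commutes with a transposition, so it generates a stable subgroup. By Lemmas~\ref{l:frattini} and~\ref{l:sol}, only $O(N)$ primes are ever chosen, and the supply does not run out. Thus there are $O(N^{2\eta})$ such chief factors and, as before, each has $O(N^{2\eta})$ components. This proves~(ii).

Finally, among the chief factors $A_t^k$ with $k>t_0$, if any, take one with the largest $t$. If $t>N^{1+3\eta}$, this factor has an element whose order is divisible by all odd primes up to $3N$, which exceeds $\ee^N$. So $t\leqslant N^{1+3\eta}$, and $\pi(A_t)$ is covered by the orders of $\lceil t/k\rceil$ elements. Its weight is at most $2N^{5\eta}\mu\leqslant2\mu t_0$. Adding it to $Z$ makes all these chief factors $Z$-groups.
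\end{proof}

\section{Proof: separation of characteristics}\label{s:sep}

In this and the next section we prove Theorem~\ref{t:main}(i) with $\delta=10^{-7}$. Assume that it fails for a group $S$ of characteristic $p$. For a classical group $T$ over a field of order $p^c$, put $\tau(T)=c$ if $T$ is linear, and $\tau(T)=2c$ otherwise. Consider the groups $T$ of characteristic $p$ with
$$\mult(G,T)\ne\mult(H,T),\qquad t\geqslant\prk S,\qquad t\tau(T)\geqslant\tau(S)\prk S.$$
Replace $S$ by one of them for which $(t,\tau(T))$ is lexicographically greatest. Put $n=\prk S$, $\tau=\tau(S)$ and $\beta=n\tau\log p$. For classical $T$ of characteristic $p$ we then have
\begin{equation}\label{e:max}
\begin{gathered}
\mult(G,T)=\mult(H,T)\\
\text{if $t\geqslant n$, $t\tau(T)\geqslant n\tau$ and $(t,\tau(T))\ne(n,\tau)$.}
\end{gathered}
\end{equation}
Since $\hgt S\leqslant\beta\leqslant2\hgt S$, the hypothesis and Lemma~\ref{l:size} give
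$$\mu N^{-\delta}\leqslant\beta\leqslant10\mu,\qquad N^{1-\delta}\leqslant n\leqslant N^{1+2\delta}.$$

Write $\tau=\tau_0\tau_1$, where the prime divisors of $\tau_0$ are at most $N^2$ and those of $\tau_1$ exceed $N^2$. Put $P=p^{\tau_1}$. Let $D=\{\tau_0\}$ if $\tau$ is odd, and $D=\{\tau_0,\tau_0/2\}$ if $\tau$ is even. For $x\in D$ and a prime $\ell\in[n/20,n]$, put
$$k(x,\ell)=k_{x\ell}(P).$$
These numbers are pairwise coprime. By Mertens' theorem, $\varphi(x\ell)\gg x\ell/\log N$. So Lemma~\ref{l:ki} gives $\log k(x,\ell)\gg\beta/\log N$, and hence
\begin{equation}\label{e:big}
\log k(x,\ell)>2\mu N^{-2\delta}.
\end{equation}

Call a classical group $T$ \emph{principal} if $u$ is a power of $P$, $t\geqslant n/40$ and $\hgt T\geqslant\mu N^{-2\delta}$. By Lemma~\ref{l:size}, a principal composition factor satisfies $w(\pi(T))>\mu N^{1-4\delta}$ and $t\leqslant N^{1+3\delta}$. By Proposition~\ref{p:str} with $\eta=4\delta$, each of $G$ and $H$ has at most $N^{20\delta}$ such factors. Put $K=n^{25\delta}$. Then the lists $\mathcal A$ and $\mathcal B$ of principal composition factors of $G$ and $H$ have at most $K$ members each, all with $t\leqslant Kn$.

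Now fix $\eta=10^{-3}$ and put $\xi=N^{-6\eta}$. Proposition~\ref{p:str} gives sets $Z_G$, $Z_H$ and products $A$, $B$ for $G$ and $H$. By their weight, all principal factors occur in these products. Let $E$ be the least common multiple of the following numbers:
\begin{itemize}
\item $\exp(G)_{Z_G\cup Z_H}$ and all positive integers up to $t_1$;
\item $\exp(G)_{\{v\}}$, for each classical factor $T$ of $A\times B$;
\item $u^{2j}-1$, for each such $T$ with $\hgt T>\xi\mu$ and each $j\geqslant1$ with $j\log u\leqslant\xi^2\mu$.
\end{itemize}
By Lemma~\ref{l:size}, for one group $T$ the last item contributes to $\log E$ at most
$$\frac{2\xi^4\mu^2}{\log u}=\frac{2\xi^4\mu^2\,t\hgt T}{(\hgt T)^2}=O(\xi^2\mu N\log N).$$
There are at most $2N^{5\eta}$ classical factors, so $\log E=O(\mu N^{1-\eta})$.

If $u=P^c$ and $x\in D$, write $x/c=a_x/b_x$ in lowest terms. Let $\mathcal L$ be the set of primes $\ell\in[n/20,n]$ satisfying the following conditions for all $x\in D$ and all classical factors $T$ of $A\times B$:
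\begin{itemize}
\item[(L1)] $\log\gcd(k(x,\ell),E)\leqslant\mu N^{-\eta/2}$;
\item[(L2)] if $v\ne p$ and $1\leqslant j\leqslant t$, then $\log\gcd(k(x,\ell),u^{2j}-1)<\xi^3\mu$;
\item[(L3)] if $u$ is a power of $P$ and $a_x\leqslant2t$, then $\ell$ does not divide $b_x$.
\end{itemize}

\begin{lemma}\label{l:good}
The set $\mathcal L$ omits at most $n/K^{40}$ primes of $[n/20,n]$.
\end{lemma}

\begin{proof}
By coprimality, (L1) fails for $O(N^{1-\eta/2})$ primes. For (L2), fix $T$ and $x$, and apply Lemma~\ref{l:gcd} with $a=P^x$, $X=10\mu$ and $\theta=\xi^3/10$. This is permitted because $(9/\theta)^{30}=O(N^{0.54})$. In total, (L2) excludes $O(N^{5\eta}\xi^3n)$ primes. In (L3) we have $b_x\leqslant2\hgt T/(x\log P)\leqslant20nN^\delta$, so $b_x$ has at most one prime divisor in our range. Altogether $O(N^{1-\eta/2})$ primes are omitted, while $n/K^{40}\geqslant N^{1-1001\delta}$.
\end{proof}

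\begin{lemma}\label{l:princ}
Let $T$ be a classical factor of $A\times B$ with $u$ a power of $P$, and let $(x,\ell)\in D\times\mathcal L$. If a prime divisor $r$ of $k(x,\ell)$ divides $|T|$, then $u$ has order $a_x\ell$ modulo $r$, and $T$ is principal.
\end{lemma}

\begin{proof}
The order of $u$ modulo $r$ is $a_x\ell/\gcd(\ell,b_x)$, and it is at most $2t$ by Lemma~\ref{l:tori}. By (L3), it equals $a_x\ell$. Thus $t\geqslant n/40$. Moreover, $k(x,\ell)$ divides $u^{a_x\ell}-1$, so \eqref{e:big} gives $\hgt T\geqslant\mu N^{-2\delta}$.
\end{proof}

\begin{lemma}\label{l:other}
Let $T$ be a nonprincipal factor of $A\times B$, let $a\in\omega(T)$, and put $a^*=a/\gcd(a,E)$. If $T$ is alternating of degree at most $t_1$, then $a^*=1$. In all cases, $\log\gcd(a^*,k(x,\ell))=O(\xi\mu)$ for $(x,\ell)\in D\times\mathcal L$.
\end{lemma}

\begin{proof}
The first assertion is clear. Put $k=k(x,\ell)$. If $T=A_t$, the common prime divisors of $a$ and $k$ are congruent to $1$ modulo $\ell$ and have sum at most $t$. So there are at most $\sqrt{2t/\ell}$ of them. Prime powers dividing $a$ are at most $t=O(\mu N)$. Hence $\log\gcd(a,k)=O(\sqrt{\mu N^\delta}\log\mu)$, which suffices because $\mu\geqslant N$.

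Let $T$ be classical. If $u$ is a power of $P$, then $a$ and $k$ are coprime by Lemma~\ref{l:princ}. If $\hgt T\leqslant\xi\mu$, then $\log a^*\leqslant2\xi\mu$ by Lemma~\ref{l:tori}. In the remaining case, Lemma~\ref{l:tori} and the definition of $E$ show that $a^*$ divides a product of at most $5\xi^{-2}$ numbers $u^{2j}-1$ with $j\leqslant t$. It is enough to prove $\log\gcd(k,u^{2j}-1)<\xi^3\mu$.

For $v\neq p$ this is (L2). If $u=p^c$, then $\tau_1$ does not divide $c$, so some prime $r>N^2$ divides $\tau_1$ to a higher power than it divides $c$. By Lemma~\ref{l:size}, $2j<N^2$. Thus $\gcd(\tau_1x\ell,2cj)\leqslant\tau_1x\ell/r$, and $\log\gcd(k,u^{2j}-1)\leqslant\beta/N^2<\xi^3\mu$.
\end{proof}

We say that a principal factor $T$ \emph{carries} $I\subseteq D\times\mathcal L$ if the number $k(I)=\prod_{(x,\ell)\in I}k(x,\ell)$ lies in $\omega(T)$.

\begin{prop}\label{p:same}
The lists $\mathcal A$ and $\mathcal B$ carry the same sets.
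\end{prop}

\begin{proof}
Suppose that $\mathcal A$ carries $I$. Then $k(I)\in\omega(A)\subseteq\omega(H)$. By Proposition~\ref{p:str}(iii), there are numbers $a_T\in\omega(T)$, one for each factor $T$ of $B$, such that $k(I)$ divides the least common multiple of $E$ and the $a_T$.

Let $(x,\ell)\in I$. If $k(x,\ell)$ were coprime to $a_T$ for all principal $T$, it would divide $E\prod a_T^*$, where the product is over the nonprincipal factors. By (L1), Lemma~\ref{l:other} and Proposition~\ref{p:str}(ii), we would get
$$\log k(x,\ell)\leqslant\mu N^{-\eta/2}+O(N^{5\eta}\xi\mu)=O(\mu N^{-\eta/2}),$$
contrary to \eqref{e:big}. So $I$ is the union of the sets
$$I_T=\{(x,\ell)\in I\mid\gcd(k(x,\ell),a_T)>1\},\qquad T\in\mathcal B.$$
By Lemma~\ref{l:princ}, $k(I_T)$ is coprime to $u^2-1$. Lemma~\ref{l:tori} and \eqref{e:twin} now show that $T$ carries $I_T$. The converse is symmetric.
\end{proof}

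\section{Proof: classical factors}

Let $T$ be a principal factor. Say that an allowed pair $(j,\varepsilon)$ \emph{covers} a label $x$ if either $\varepsilon=1$ and $a_x$ divides $j$, or $\varepsilon=-1$ and $a_x$ divides $2j$ but not $j$. For nonempty $\lambda\subseteq D$, let $e(\lambda)$ be the least value of $\sum j$ over the families of allowed pairs that cover all labels of $\lambda$.

\begin{lemma}\label{l:bin}
With capacity $t$ and these costs, $T$ is a bin. Similar groups give equal bins.
\end{lemma}

\begin{proof}
Let $(J,\varepsilon)$ be allowed, with $J\leqslant t$. By (L3), $k(x,\ell)$ divides $u^J-\varepsilon$ if and only if $J=\ell j$ and $(j,\varepsilon)$ covers $x$. When $a_x>2t$, both statements are false. Note that $(j,\varepsilon)$ and $(\ell j,\varepsilon)$ are allowed simultaneously, because $\ell$ is odd. Since $t<(n/20)^2$, no $J$ is divisible by two primes of $\mathcal L$.

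By Lemma~\ref{l:tori}, therefore, $T$ carries $I$ exactly when we can cover each fibre $I(\ell)$ by a family of pairs $(j,\varepsilon)$ so that all the pairs $(\ell j,\varepsilon)$ together form an admissible list. This criterion is the same for similar groups. It gives (B1), and also (B2) for costs other than $t$. For cost $t$, all families must be minimal, and the possible products of signs depend only on the fibres.

For (B3), suppose that $e(\{x\})=e(D)$. Then the allowed pair $(j,\varepsilon)$ that covers $x$ with least $j$ covers all of $D$. Every allowed pair covering $x$ has the form $(ij,\varepsilon^i)$, and so covers $D$ too.
\end{proof}

By Lemmas~\ref{l:good} and~\ref{l:bin} and Proposition~\ref{p:same}, we can apply Proposition~\ref{p:pack} with $\kappa=25\delta$.

The groups $T$ of characteristic $p$ with $(t,\tau(T))=(n,\tau)$ are principal. If $\tau$ is odd, the only one is $S=L_n(p^\tau)$, and $\Pi(S)=\{(D,\dots,D)\}$. If $\tau$ is even, put $q=p^{\tau/2}$, $\lambda_-=\{\tau_0\}$ and $\lambda_+=\{\tau_0/2\}$. Over the field of order $q$, the only pair with $j=1$ that can cover $\lambda_\pm$ is $(1,\pm1)$. Over the field of order $q^2$, the pair $(1,1)$ covers $D$. So Proposition~\ref{p:pack}(iii) gives the following sets for those groups that occur in $\mathcal A$ or $\mathcal B$.
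\begin{center}
\begin{tabular}{|l|l|}
\hline
$T$ & $\Pi(T)$\\
\hline
$L_n(q^2)$ & $(D,\dots,D)$\\
$U_n(q)$ & $(\lambda_-,\dots,\lambda_-)$\\
$S_{2n}(q)$, $O_{2n+1}(q)$ & all tuples with entries $\lambda_\pm$\\
$O_{2n}^+(q)$ & such tuples with an even number of entries $\lambda_-$\\
$O_{2n}^-(q)$ & such tuples with an odd number of entries $\lambda_-$\\
\hline
\end{tabular}
\end{center}
These five sets are distinct, and each contains a pattern in which the label $\tau_0$ appears.

Now let $T$ be any principal factor with $\Pi(T)=\Pi(S)$, and put $e=e(\{\tau_0\})$. Proposition~\ref{p:pack}(ii) gives $t\geqslant ne$. If $u=p^c$, then $a_{\tau_0}=\tau/\gcd(\tau,c)$. This number divides $e$ if $T$ is linear, and divides $2e$ in general. Hence $\tau$ divides $e\tau(T)$, and $t\tau(T)\geqslant n\tau$. By \eqref{e:max} and the table, either $T$ is similar to $S$ or $\mult(G,T)=\mult(H,T)$. Proposition~\ref{p:pack}(i) now yields $\mult(G,S)=\mult(H,S)$. This contradiction proves Theorem~\ref{t:main}(i).

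\section{Proof: alternating factors}

We prove Theorem~\ref{t:main}(ii) with $\delta=10^{-11}$. Let $N=\mu$, and assume that $n\geqslant N^{2-\delta}$ is the largest degree with $\mult(G,A_n)\ne\mult(H,A_n)$. Let $\mathcal A$ and $\mathcal B$ now be the lists of alternating composition factors of $G$ and $H$ of degree at least $n/20$. Put $K=n^{6\delta}$. By Lemma~\ref{l:size} and Proposition~\ref{p:str} with $\eta=2\delta$, each list has at most $K$ members, and their degrees are at most $Kn$.

Apply Proposition~\ref{p:str} again with $\eta=10^{-7}/3$, obtaining $Z_G$, $Z_H$, $A$ and $B$. By their weight, the members of $\mathcal A$ and $\mathcal B$ are factors of $A$ and $B$. Let $Z$ consist of $Z_G\cup Z_H$, the primes less than $n/20$, and the prime divisors of $u(u^2-1)$ for all classical factors of $A\times B$. All primes up to $n$ lie in $\pi(G)$, so $Z$ contains $O(N^{2-\eta})$ primes of $[n/20,n]$.

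Consider only sets of primes disjoint from $Z$. Say that a group \emph{realizes} such a set if the product of its members is an element order. A list of groups realizes the sets realized by its direct product.

Let $C$ be the direct product of the classical composition factors of $G$ that are not $Z$-groups. They have $t>N^{1-2\eta}$, and so do the corresponding factors of $H$. By Theorem~\ref{t:main}(i), proved with $\delta=10^{-7}$, these two collections coincide up to similarity. By Lemma~\ref{l:tori}, their products realize the same sets. Thus $G$ realizes exactly the unions of a set realized by $C$ and a set realized by $\mathcal A$. The same holds for $H$, with $C$ and $\mathcal B$.

A set realized by $\mathcal A$ or $\mathcal B$ has at most $20K^2$ members. Choose a set $\sigma_0$ of the greatest size realized by $C$; its size is $O(N)$. For each factor $T$ of $C$ and each $i$ with $3\leqslant i\leqslant2t$, consider the set $R_i(u)\setminus Z$. Let $Y$ be the union of $\sigma_0$ and those of these sets that have at most $20K^2$ members outside $\sigma_0$. Then $|Y|=O(N^{1+5\eta}K^2)$.

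\begin{lemma}\label{l:cancel}
The lists $\mathcal A$ and $\mathcal B$ realize the same sets disjoint from $Y\cup Z$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ realize such a set $\sigma$. Then $G$, and hence $H$, realizes $\sigma\cup\sigma_0$. So $\sigma\cup\sigma_0=\sigma_1\cup\sigma_2$, where $C$ realizes $\sigma_1$ and $\mathcal B$ realizes $\sigma_2$.

Suppose that $r\in\sigma\cap\sigma_1$. In an element of $C$ realizing $\sigma_1$, choose a coordinate of order divisible by $r$. Let it belong to the factor $T$, so that $r\in R_i(u)$ with $3\leqslant i\leqslant2t$. By Lemma~\ref{l:tori} and \eqref{e:twin}, $C$ realizes $\sigma_1\cup(R_i(u)\setminus Z)$. This set omits at most $20K^2$ members of $\sigma_0$. Since $r\notin Y$, it has more than $20K^2$ members outside $\sigma_0$. This contradicts the choice of $\sigma_0$. Hence $\sigma\subseteq\sigma_2$. The converse is symmetric.
\end{proof}

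Let $\mathcal L$ be the set of primes in $[n/20,n]$ outside $Y\cup Z$. It omits $O(N^{2-\eta})$ primes, whereas $n/K^{40}\geqslant N^{2-481\delta}$. The group $A_t$ realizes a subset of $\mathcal L$ exactly when its sum is at most $t$. So $A_t$ is a bin of capacity $t$ with one label of cost $1$. By Lemma~\ref{l:cancel}, Proposition~\ref{p:pack} applies with $\kappa=6\delta$. The two lists have equally many bins with $\Pi(T)\neq\varnothing$. These bins have degree at least $n$ and include all copies of $A_n$. Each degree greater than $n$ occurs equally often in the two lists, and therefore so does $n$. This contradiction completes the proof of Theorem~\ref{t:main}.

\section{Proof of Theorems 1 and 2}

Let $\delta_0$ be the constant of Theorem~\ref{t:main}, and put $\delta=\delta_0/3$.

For Theorem~\ref{t:all}, let $\mu=\log M$. The partition into single primes shows that $(\mu,\mu)$ is a bound. We may assume that $S$ is a composition factor of $G$ or $H$. If $S$ is cyclic, sporadic or of Lie type of bounded rank, then $\log|S|=O(\mu)$, which is excluded for large $M$. If $S$ is classical over a field of order $q$ with $n=\prk S$ large, then $\log|S|\leqslant3n^2\log q\leqslant15n\mu$ by Lemma~\ref{l:size}. So $n\geqslant\mu^{1-\delta}/15$, and Theorem~\ref{t:main}(i) applies. If $S=A_n$, then $n\log n\geqslant\mu^{2-\delta}$, and Theorem~\ref{t:main}(ii) applies.

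For Theorem~\ref{t:lin}(i), let $q$ be a power of $p$. Put $p$ in a class of its own, and classify the other primes $r\in\pi(H)$ by the order $i$ of $q$ modulo $r$. There are at most $d+1$ classes. Let $F$ be the least common multiple of $1,\dots,d$. For a prime $r$ in class $i$, the $r$-part of $\exp(GL_d(q))$ divides $(q^i-1)(q+1)F$. The $p$-part is at most $pd$. The $p'$-part of an element order divides a product $\prod(q^{j_h}-1)$ with $\sum j_h\leqslant d$, and if it meets class $i$, then $i$ divides some $j_h$. So the classes met by this order have weight at most
$$\log\bigl(pd(q+1)Fq^d\bigr)\leqslant5d\log q.$$
Thus $(5d\log q,\,d+1)$ is a bound, and Theorem~\ref{t:main}(i) gives the result.

For Theorem~\ref{t:lin}(ii), an element order has at most $\sqrt{2d}$ prime divisors, each of weight at most $\log d$. Apply Theorem~\ref{t:main}(ii) with $N=\mu=\sqrt{2d}\log d$.

Finally, we prove the Corollary with $\delta/2$ in place of $\delta$. The group $H$ is a section of $GL_{3d}(q)$ or of $\Sym_d$, and it has $k\leqslant d^{\delta/2}$ factors. By Theorem~\ref{t:lin}, all of them occur in $G$ up to similarity, with the same multiplicities. Similar groups have equal orders, so $G$ has no other composition factors. The order of each factor has a prime divisor greater than $k$. Lemma~\ref{l:split}, with $Z$ the set of primes up to $k$, shows that their direct product is a section of $G$. It has order $|G|$, and so is isomorphic to~$G$.

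\end{document}
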